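\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=1.2in,vmargin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title[Optimal Bounds for Common Splitting Fields]{Optimal Bounds on the Degrees of Common Splitting Fields of Central Simple Algebras}
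\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The index of a finite subgroup of the Brauer group of a field is the gcd of the degrees of the extensions that split all of its elements. The problem of bounding this number in terms of the indices of the individual elements goes back to Albert and was posed in general by Karpenko. For a $p$-group of rank $r$, we show that the optimal bound is the least product of the indices of a system of generators, up to a factor bounded in terms of $p$ and $r$ alone, and we find the largest value of this factor. We obtain the optimal bound exactly for all groups of rank less than $p$ and for all pairs of algebras. In arbitrary rank, we give closed formulas for it when all elements have bounded index, and when the index of the tensor product of the generators is bounded.
\end{abstract}

\maketitle
\tableofcontents

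\section{Introduction}

Let $F$ be a field and let $B$ be a finite subgroup of the Brauer group $\Br(F)$. A field extension $K/F$ \emph{splits} $B$ if every element of $B$ vanishes in $\Br(K)$. The \emph{index} of $B$ is the integer
\[
\ind(B)=\gcd\{\,[K:F]\mid K/F \text{ is finite and splits } B\,\}.
\]
If $B$ is cyclic, this is the Schur index of a generator. In general, $\ind(B)$ is the product of the indices of the primary components of $B$. We therefore fix a prime $p$ and assume throughout that $B$ is a $p$-group. Its \emph{rank} is the least number of generators.

Set
\[
\pi(B)=\min\{\,\ind(\alpha_1)\cdots\ind(\alpha_s)\mid \alpha_1,\dots,\alpha_s \text{ generate } B\,\}.
\]
Splitting the generators one after another gives a splitting field of degree dividing $\pi(B)$. Hence $\ind(B)$ is a power of $p$, and
\begin{equation}\label{eq:trivial}
\max_{\alpha\in B}\ind(\alpha)\le \ind(B)\le \pi(B).
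\end{equation}

In \cite{Kar99}, Karpenko asked what the indices of the tensor products of several algebras imply about the degrees of their common splitting fields. See also \cite[\S 9]{ABGV} and \cite[\S 1]{Kra}. The best bound on $\ind(B)$ that follows from the indices of the elements of $B$ is
\[
\tau(B)=\operatorname{lcm}\{\,\ind(B')\,\},
\]
where $B'$ runs over the subgroups of Brauer groups of fields that admit an isomorphism $B\simeq B'$ preserving the index of every element. Like $\ind(B)$, the integer $\tau(B)$ is a power of $p$ lying between the two ends of (\ref{eq:trivial}).

We recall what is known. Albert \cite{Alb} proved that two quaternion division algebras whose tensor product is not a division algebra have a common quadratic splitting field. Risman \cite{Ris} extended this to the case where only one of the two algebras is a quaternion algebra. For odd $p$, the analogous statement for two algebras of degree $p$ is false, by examples of Mammone \cite{Mam}, Jacob--Wadsworth \cite{JW93} and Karpenko \cite{Kar99}. Three quaternion algebras may also fail to have a common quadratic splitting field although all of their products have index at most $2$; see \cite{CGV}. In the positive direction, one has the following.

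\begin{theorem}[{\cite[Theorem 1.1]{Kar99}, \cite[Corollary 4.4]{Kra}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item Let $A,A_1,\dots,A_{p-1}$ be central simple algebras of $p$-power degrees $p,n_1,\dots,n_{p-1}$. If no $A\otimes A_i$ is a division algebra, then the group generated by their classes has index dividing $n_1\cdots n_{p-1}$.
\item Let $r$ and $n$ be powers of $p$, and let $A_1,\dots,A_r$ be central simple algebras of degree $n$. If $\ind(A_1\otimes\cdots\otimes A_r)$ divides $r$, then the group generated by their classes has index dividing $n^{r-1}$.
\end{enumerate}
\end{theorem}

Our first result applies to every $B$. It says that $\tau(B)$ is always close to the upper end of (\ref{eq:trivial}), with an error that does not depend on the indices. For $r\ge 1$, put
\begin{equation}\label{eq:gamma}
\gamma_p(r)=\max_{u\in\Z_{\ge 0}}\big(v_p((r+u)!)-u\big),
\end{equation}
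where $v_p$ is the $p$-adic valuation. Since $v_p(N!)\le (N-1)/(p-1)$ for $N\ge1$, we have
\[
v_p(r!)\le\gamma_p(r)\le \frac{r-1}{p-1}.
\]
In particular, $\gamma_p(r)=0$ exactly when $r<p$. The first values are:

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$r$ & 1&2&3&4&5&6&7&8&9&10\\ \hline
$\gamma_2(r)$ & 0&1&2&3&4&5&6&7&8&9\\ \hline
$\gamma_3(r)$ & 0&0&1&1&1&2&2&3&4&4\\ \hline
$\gamma_5(r)$ & 0&0&0&0&1&1&1&1&1&2\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{thm:main}
Let $B\subset\Br(F)$ be a finite $p$-group of rank $r\ge 1$. Then
\[
p^{-\gamma_p(r)}\,\pi(B)\le\tau(B)\le\pi(B).
\]
For all $p$ and $r$, each of the two bounds is attained by some $B$. In particular, $\tau(B)=\pi(B)$ whenever $r<p$.

Moreover, suppose that $r=p=2$, and let $\mu_1\le\mu_2\le\mu_3$ be the least indices occurring in the three nontrivial cosets of $2B$ in $B$. Then
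\[
\tau(B)=\begin{cases}\mu_1\mu_2/2&\text{if }\mu_2=\mu_3,\\ \mu_1\mu_2&\text{if }\mu_2<\mu_3.\end{cases}
\]
\end{theorem}
\begin{proof}
Combine Corollary \ref{cor:general}, Example \ref{ex:extremal} and Proposition \ref{prop:two}.
\end{proof}

Thus $\tau(B)$ is determined for any two algebras, whatever their degrees and exponents. For $r<p$ the theorem also concerns actual degrees: there is always a splitting field of degree dividing $\pi(B)$, and there are algebras with the same indices for which no smaller degree is possible.

Our second result gives exact answers in arbitrary rank under two natural hypotheses.

\begin{theorem}\label{thm:exact}
Let $n_1\ge\cdots\ge n_r$ be powers of $p$, and let $B\subset \Br(F)$ be generated by classes $\alpha_1,\dots,\alpha_r$ with $\ind(\alpha_i)\mid n_i$.
\begin{enumerate}
\item Suppose that, for each $i$, all elements of $\langle\alpha_i,\dots,\alpha_r\rangle$ have index dividing $n_i$. Then $\ind(B)$ divides
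\[
\prod_{i=1}^{r}\frac{n_i}{\gcd(i,n_i)}.
\]
\item Suppose that $\ind(\alpha_1+\cdots+\alpha_r)$ divides a power $n_0$ of $p$. Let $q$ be the largest power of $p$ such that
\begin{equation}\label{eq:q}
q-1=(q_0-1)+(q_1-1)+\cdots+(q_r-1)
\end{equation}
for some positive divisors $q_i$ of $n_i$. Then $\ind(B)$ divides $n_0n_1\cdots n_r/q$.
\end{enumerate}
Both bounds are optimal: for all values of the parameters, each is attained over a suitable extension of any given field.
\end{theorem}
\begin{proof}
These are Corollaries \ref{cor:flag} and \ref{cor:tensor}.
\end{proof}

For example, suppose that $B$ has $r$ generators and that all of its elements have index dividing a power $n$ of $p$. By (1), the optimal bound is $p^{\,r-\lfloor r/p\rfloor}$ for $n=p$, and it is $n^r/p^{v_p(r!)}$ for $n\ge r$. For quaternion algebras it equals $2^{\lceil r/2\rceil}$. In the situation of Theorem \ref{thm:known}(2) we have $q=rn$, so (2) recovers Krashen's bound and shows that it is always sharp.

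Two limitations should be noted. For $r\ge p$, our upper bounds concern the gcd of the splitting degrees, and we do not claim that it is the degree of a single field. Also, for an arbitrary group of rank $r\ge\max(p,3)$, we have no closed formula for the power of $p$ that occurs within the range of Theorem \ref{thm:main}. Corollary \ref{cor:tau} gives it by a finite computation.

The reduction of the problem to Chern classes on a generic product of Severi--Brauer varieties is essentially due to Karpenko \cite{Kar98}, \cite[Part III]{Kar99}. We prove the version that we need using a special parabolic subgroup, as is done for torsion indices and generic flag varieties in \cite{Gro}, \cite{Tot} and \cite{KM06}. The new step is the estimate in Proposition \ref{prop:lower}, which treats all products of Chern classes at once, together with the construction of products that attain it. The use of minimal systems of generators follows \cite{KM08}. The role of the degrees $p^a-1$ in (\ref{eq:q}) parallels Totaro's computation for the spin groups \cite{Tot}.

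\section{Preliminaries}

Subsection \ref{sub:val} collects some $p$-adic valuations. In subsections \ref{sub:chow} and \ref{sub:generic} we express the optimal bounds through subrings of the Chow ring of a product of projective spaces. Our general references are \cite{KMRT} for algebras and \cite{Ful} for Chow rings.

\subsection{Some valuations}\label{sub:val}

Let $s_p(N)$ be the sum of the base-$p$ digits of an integer $N\ge0$. The function $s_p$ is subadditive, and $s_p(N)\equiv N \bmod (p-1)$. Legendre's formula reads
\begin{equation}\label{eq:legendre}
v_p(N!)=\sum_{a\ge1}\Big\lfloor\frac{N}{p^a}\Big\rfloor=\frac{N-s_p(N)}{p-1}.
\end{equation}
Let $n=p^m$ and $1\le k\le n$. Since $v_p(n-j)=v_p(j)$ for $0<j<n$, we have
\begin{equation}\label{eq:binom}
v_p\binom{n-1}{k-1}=0,\qquad v_p\binom nk=m-v_p(k).
\end{equation}
For the same reason, $n!/(n-k)!$ has valuation $m+v_p((k-1)!)$. By (\ref{eq:legendre}),
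\begin{equation}\label{eq:falling}
v_p\Big(\frac{n!}{(n-k)!}\Big)=\sum_{a=1}^{m}\Big\lceil\frac{k}{p^a}\Big\rceil,
\qquad
v_p((n-1)!)=\sum_{a=1}^{m}\frac{n}{p^a}-m.
\end{equation}

\subsection{Subrings of the Chow ring}\label{sub:chow}

Fix powers $n_1,\dots,n_r$ of $p$, and put $M=v_p(n_1\cdots n_r)$. The Chow ring of $\PP^{n_1-1}\times\cdots\times\PP^{n_r-1}$ is
\[
H=\Z[h_1,\dots,h_r]/(h_1^{n_1},\dots,h_r^{n_r}).
\]
Its top-degree part is generated by the point class $\omega=\prod_i h_i^{n_i-1}$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$. For $w\in\Z^r$ and $\alpha=(\alpha_1,\dots,\alpha_r)\in\Br(F)^r$, we write
\[
h_w=\sum_i w_ih_i,\qquad \alpha_w=\sum_i w_i\alpha_i,\qquad \langle\alpha\rangle=\langle\alpha_1,\dots,\alpha_r\rangle.
\]

A \emph{system of conditions} is a finite set $S$ of pairs $(w,d)$, with $w\in\Z_{\ge0}^r$ and $d$ a power of $p$, that contains $(e_i,n_i)$ for all $i$. A tuple $\alpha$ \emph{satisfies} $S$ if $\ind(\alpha_w)\mid d$ for all $(w,d)\in S$. Let $H_S$ be the subring of $H$ generated by the elements
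\[
c_k(w,d)=\binom dk h_w^k,\qquad (w,d)\in S,\quad 0\le k\le d.
\]
Define the positive integer $\delta(S)$ by
\[
H_S\cap\Z\omega=\delta(S)\Z\omega.
\]
As $c_{n_i-1}(e_i,n_i)=n_ih_i^{n_i-1}$, the integer $\delta(S)$ is a divisor of $p^M$.

Let $A_1,\dots,A_r$ be central simple $F$-algebras of degrees $n_1,\dots,n_r$ with classes $\alpha_1,\dots,\alpha_r$, and let $X=\prod_i\SB(A_i)$ be the product of their Severi--Brauer varieties. A field splits $\langle\alpha\rangle$ if and only if $X$ has a point over it. Therefore, extension of scalars to an algebraic closure gives a ring homomorphism $\CH(X)\to H$ with
\begin{equation}\label{eq:image}
\operatorname{Im}\big(\CH_0(X)\to H\big)=\ind(\langle\alpha\rangle)\,\Z\omega.
\end{equation}

The dual $\cE_i$ of the tautological bundle of right ideals on $\SB(A_i)$ satisfies $A_i\otimes\cO\simeq\End(\cE_i)$. If $A_i=\End(W_i)$, then $\cE_i=W_i\otimes\cO(1)$. Given a pair $(w,d)$, put
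\[
A_{w,d}=M_d\Big(\bigotimes_i A_i^{\otimes w_i}\Big),\qquad
\cE_{w,d}=\Big(\bigotimes_i\cE_i^{\otimes w_i}\Big)^{\oplus d},
\]
so that $A_{w,d}\otimes\cO_X\simeq\End(\cE_{w,d})$. Let $Y_{w,d}$ be the variety of right ideals of reduced dimension $d$ in $A_{w,d}$. It has a point over a field $L$ if and only if the index of $(\alpha_w)_L$ divides $d$ \cite[Proposition 1.17]{KMRT}.

\begin{lemma}\label{lem:grass}
The projection $X\times Y_{w,d}\to X$ is the Grassmann bundle of rank $d$ subbundles of $\cE_{w,d}$. Let $\cT_{w,d}$ be its tautological subbundle. For any geometric point $y$ of $Y_{w,d}$, the restriction of $\cT_{w,d}$ to $X\times\{y\}$ has Chern classes $c_k(w,d)\in H$.
\end{lemma}
\begin{proof}
For a vector bundle $\cE$, the rule $\cT\mapsto\Hom(\cE,\cT)$ identifies rank $d$ subbundles of $\cE$ with families of right ideals of reduced dimension $d$ in $\End(\cE)$. This gives the first claim. Over an algebraically closed field we have $A_{w,d}=\End(W)$ and $\cE_{w,d}=W\otimes\cO(w_1,\dots,w_r)$. The point $y$ corresponds to a subspace $W'\subset W$ of dimension $d$. The restricted bundle is $W'\otimes\cO(w_1,\dots,w_r)$, whose total Chern class is $(1+h_w)^d$.
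\end{proof}

\begin{lemma}\label{lem:upper}
If $\alpha\in\Br(F)^r$ satisfies $S$, then $\ind(\langle\alpha\rangle)$ divides $\delta(S)$.
\end{lemma}
\begin{proof}
Represent $\alpha_i$ by an algebra of degree $n_i$. For each $(w,d)\in S$, the variety $Y_{w,d}$ has an $F$-point. By Lemma \ref{lem:grass}, the image of $\CH(X)\to H$ contains $H_S$. Now use (\ref{eq:image}).
\end{proof}

\subsection{Generic algebras}\label{sub:generic}

An \emph{index function} is a map $\iota$ from $\Z^r$ to the set of powers of $p$ such that
\begin{equation}\label{eq:axioms}
\iota(w+w')\mid\iota(w)\iota(w')\qquad\text{and}\qquad \iota(jw)\ \Big|\ \frac{\iota(w)}{\gcd(j,\iota(w))}
\end{equation}
for all $w,w'\in\Z^r$ and $j\in\Z$. For $p$-primary Brauer classes, $w\mapsto\ind(\alpha_w)$ is an index function. The second property holds because $\ind(j\beta)\mid\ind(\beta)$, and because $p[D]$ is represented by an algebra of degree $\binom np$ when $D$ has degree $n\ge p$ \cite[\S 3.A]{KMRT}.

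We use Blanchet's index reduction formula \cite{Bla}, \cite{MPW}. Let $A$ be a central simple $L$-algebra, let $d\mid\deg A$, and let $Y$ be the variety of right ideals of reduced dimension $d$ in $A$. Then, for $\beta\in\Br(L)$,
\begin{equation}\label{eq:reduction}
\ind(\beta_{L(Y)})=\gcd_{1\le j\le\deg A}\Big(\frac{d}{\gcd(j,d)}\ind(\beta+j[A])\Big).
\end{equation}

\begin{proposition}\label{prop:generic}
Let $S$ be a system of conditions and let $F_0$ be a field. There are an extension $E/F_0$ and a tuple $\alpha\in\Br(E)^r$ satisfying $S$ with the following properties.
\begin{enumerate}
\item $\ind(\langle\alpha\rangle)=\delta(S)$.
\item If $\iota$ is an index function with $\iota(w)\mid d$ for all $(w,d)\in S$, then $\iota(w)\mid\ind(\alpha_w)$ for all $w\in\Z^r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G=\prod_i\PGL(n_i)$ over $F_0$. Choose a nonempty open subset $U$ of a representation of $G$ that is the total space of a $G$-torsor $U\to U/G$. Its generic fiber corresponds to algebras $A_1,\dots,A_r$ of degrees $n_1,\dots,n_r$ over $K=F_0(U/G)$. Let $\alpha$ be the tuple of their classes, and put
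\[
X=\prod_i\SB(A_i),\qquad Y=\prod_{(w,d)\in S}Y_{w,d},\qquad E=K(Y).
\]
Over $E$, the tuple $\alpha$ satisfies $S$.

(1) Let $P\subset G$ be the stabilizer of a rational point of $\prod_i\PP^{n_i-1}$. Then $X$ is the generic fiber of $U/P\to U/G$. The action on the tangent space identifies the Levi quotient of $P$ with $\prod_i\GL(n_i-1)$, and the unipotent radical is a vector group. Hence the $P$-equivariant Chow ring of a point is generated by the Chern classes of the standard representations of the groups $\GL(n_i-1)$; see \cite{EG}. By homotopy invariance and localization, this ring surjects onto $\CH(U/P)$, and so onto $\CH(X)$. Thus $\CH(X)$ is generated by the Chern classes of the tangent bundles of the factors $\SB(A_i)$. Their images in $H$ are the elements $c_k(e_i,n_i)$.

By Lemma \ref{lem:grass} and the Grassmann bundle theorem \cite[\S 14.6]{Ful}, the $\CH(X)$-algebra $\CH(X\times Y)$ is generated by the Chern classes of the bundles $\cT_{w,d}$. The restriction $\CH(X\times Y)\to\CH(X_E)$ is surjective. Using Lemma \ref{lem:grass} again, we see that the image of $\CH(X_E)\to H$ is $H_S$. The claim follows from (\ref{eq:image}).

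(2) We first show that, over $K$,
\begin{equation}\label{eq:disjoint}
\prod_i\frac{n_i}{\gcd(w_i,n_i)}\ \Big|\ \ind(\alpha_w).
\end{equation}
We may assume that all $w_i\ge0$. Put $d=\ind(\alpha_w)$. A $K$-point of $Y_{w,d}$ spreads out over a nonempty open subset of $U/G$. Every $G$-torsor over an infinite extension $F/F_0$ is the fiber of $U\to U/G$ over an $F$-point of this subset \cite[Part I, \S 5]{GMS}. Therefore $\ind(\beta_w)\mid d$ for every $\beta\in\Br(F)^r$ with $\ind(\beta_i)\mid n_i$.

Take a field $F_1\supset F_0$ that has a Galois extension with group $\prod_i\Z/n_i\Z$, and let $\chi_1,\dots,\chi_r$ be the coordinate characters. Over $F=F_1((t_1))\cdots((t_r))$, consider the cyclic classes $\beta_i=(\chi_i,t_i)$. For a character $\chi$ of a field $L$ with cyclic extension $L(\chi)$, and for $\beta'\in\Br(L)$, the class $\beta'+(\chi,t)$ over $L((t))$ has index $[L(\chi):L]\ind(\beta'_{L(\chi)})$ \cite[Theorem 5.15]{JW90}. By induction on $r$, the index of $\beta_w$ is the product of the orders of the characters $w_i\chi_i$. This proves (\ref{eq:disjoint}).

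By (\ref{eq:axioms}) and (\ref{eq:disjoint}), we have $\iota(w')\mid\ind(\alpha_{w'})$ over $K$ for all $w'\in\Z^r$. This property is preserved when we pass from a field $L\supset K$ to $L(Y_{w,d})$ with $(w,d)\in S$. Indeed, since $\iota(w)\mid d$, each term
\[
\frac{d}{\gcd(j,d)}\ind\big((\alpha_{w'+jw})_L\big)
\]
of (\ref{eq:reduction}) is divisible by $\iota(-jw)\iota(w'+jw)$, hence by $\iota(w')$. The field $E$ is obtained from $K$ by finitely many such steps.
\end{proof}

To an index function $\iota$ we attach the integers $n_i=\iota(e_i)$ and the system
\[
S_\iota=\{\,(w,\iota(w))\mid 0\le w_i\le n_i\text{ for all } i\,\}.
\]

\begin{corollary}\label{cor:tau}
Every index function has the form $\iota(w)=\ind(\alpha_w)$ for some tuple $\alpha$ of Brauer classes. For any such tuple, $\tau(\langle\alpha\rangle)=\delta(S_\iota)$.
\end{corollary}
\begin{proof}
Let $\alpha'$ be the tuple given by Proposition \ref{prop:generic} for $S_\iota$. By (\ref{eq:axioms}), both $\iota(w)$ and $\ind(\alpha'_w)$ depend only on the residues $w_i \bmod n_i$. Since $\alpha'$ satisfies $S_\iota$, part (2) of the proposition gives $\ind(\alpha'_w)=\iota(w)$ for all $w$.

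Let $\alpha$ be any tuple with the same property. A Brauer class vanishes exactly when its index is $1$, so $\alpha_w\mapsto\alpha'_w$ is a well-defined isomorphism preserving indices. Hence $\delta(S_\iota)=\ind(\langle\alpha'\rangle)$ divides $\tau(\langle\alpha\rangle)$. The opposite divisibility follows from Lemma \ref{lem:upper}.
\end{proof}

\section{Main results}

It remains to study the integers $\delta(S)$. We bound them from below in Proposition \ref{prop:lower}, and construct elements of small valuation in Lemmas \ref{lem:chain} and \ref{lem:digits}. The consequences for Brauer groups are Corollaries \ref{cor:general}, \ref{cor:flag} and \ref{cor:tensor}. We keep the notation of subsection \ref{sub:chow}, and for $a\ge1$ we put
\[
r_a=\#\{\,i\mid p^a\text{ divides }n_i\,\}.
\]

\begin{dfn}
A system of conditions $S$ is \emph{reduced} if $p\mid w_i$ whenever $(w,d)\in S$ and $d<n_i$. It is \emph{triangular} if $w_i=0$ whenever $(w,d)\in S$ and $d<n_i$.
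\end{dfn}

The group $H_S\cap\Z\omega$ is spanned by the products
\begin{equation}\label{eq:product}
\prod_{f\in\Phi}c_{k_f}(w_f,d_f)
\end{equation}
of top degree, where $\Phi$ is a finite set, $(w_f,d_f)\in S$ and $1\le k_f\le d_f$. Write $w_f=(w_{f1},\dots,w_{fr})$. By the multinomial theorem, the coefficient of $\omega$ in (\ref{eq:product}) is the sum of the integers
\begin{equation}\label{eq:term}
t=\prod_{f}\frac{d_f!}{(d_f-k_f)!}\cdot\prod_{f,i}\frac{w_{fi}^{\,k_{fi}}}{k_{fi}!}
\end{equation}
over all matrices $(k_{fi})$ of nonnegative integers with
\[
\sum_i k_{fi}=k_f,\qquad \sum_f k_{fi}=n_i-1.
\]
We will bound each term separately.

\begin{lemma}\label{lem:term}
Let $t$ be a nonzero term $(\ref{eq:term})$. Let $z$ be the sum of the entries $k_{fi}$ for which $p\mid w_{fi}$, and put
\[
D_a=\sum_{f:\ p^a\mid d_f}\Big\lceil\frac{k_f}{p^a}\Big\rceil-\sum_{i:\ p^a\mid n_i}\frac{n_i}{p^a}.
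\]
Then $v_p(t)\ge M+z+\sum_{a\ge1}D_a$.
\end{lemma}
\begin{proof}
The product of the powers $w_{fi}^{k_{fi}}$ is divisible by $p^z$. For each $i$, the integer $\prod_f k_{fi}!$ divides $(n_i-1)!$. Hence
\[
v_p(t)\ge z+\sum_f v_p\Big(\frac{d_f!}{(d_f-k_f)!}\Big)-\sum_i v_p((n_i-1)!),
\]
and it remains to substitute (\ref{eq:falling}).
\end{proof}

The next proposition is the source of the lower bounds in Theorems \ref{thm:main} and \ref{thm:exact}(1).

\begin{proposition}\label{prop:lower}
If $S$ is reduced, then
\[
v_p(\delta(S))\ge M-\gamma_p(r).
\]
If $S$ is triangular, then
\[
v_p(\delta(S))\ge M-\sum_{a\ge1}\Big\lfloor\frac{r_a}{p^a}\Big\rfloor.
\]
\end{proposition}
\begin{proof}
Let $t$ be a nonzero term (\ref{eq:term}), and let $u$ be the sum of the entries $k_{fi}$ with $d_f<n_i$. If $S$ is reduced, then $u\le z$. If $S$ is triangular, then $u=0$ because $t\ne0$.

Fix $a\ge1$, and consider the $r_a$ columns $i$ with $p^a\mid n_i$. An entry $k_{fi}$ in one of these columns either lies in a row with $p^a\mid d_f$ or is counted in $u$. Summing these entries, we get
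\[
\sum_{f:\ p^a\mid d_f}k_f+u\ \ge\ \sum_{i:\ p^a\mid n_i}n_i-r_a.
\]
It follows that $D_a\ge-(r_a+u)/p^a$. As $D_a$ is an integer,
\begin{equation}\label{eq:Da}
D_a\ge-\Big\lfloor\frac{r_a+u}{p^a}\Big\rfloor.
\end{equation}
Lemma \ref{lem:term} now yields
\[
v_p(t)\ge M+u-\sum_{a\ge1}\Big\lfloor\frac{r_a+u}{p^a}\Big\rfloor.
\]
For $u=0$ this gives the second assertion. In general, $r_a\le r$, so the right-hand side is at least $M+u-v_p((r+u)!)\ge M-\gamma_p(r)$.
\end{proof}

\begin{corollary}\label{cor:general}
If $B\subset\Br(F)$ is a finite $p$-group of rank $r\ge1$, then
\[
p^{-\gamma_p(r)}\pi(B)\le\tau(B)\le\pi(B).
\]
\end{corollary}
\begin{proof}
The upper bound follows from (\ref{eq:trivial}). A family generates $B$ if and only if it spans $B/pB$. Hence we can choose $r$ generators $\alpha_1,\dots,\alpha_r$ whose indices $n_i$ have product $\pi(B)$. Put $\iota(w)=\ind(\alpha_w)$.

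If $p\nmid w_i$, then replacing $\alpha_i$ by $\alpha_w$ gives another system of generators, so $\iota(w)\ge n_i$ by minimality. This means that $S_\iota$ is reduced. Apply Corollary \ref{cor:tau} and Proposition \ref{prop:lower}.
\end{proof}

We now show that the bound for triangular systems is attained. Only the sums of consecutive generators are needed for this.

\begin{lemma}\label{lem:chain}
Assume that $n_1\ge\cdots\ge n_r$ and that $S$ contains $(e_i+e_{i+1},n_i)$ for $1\le i<r$. Then
\[
v_p(\delta(S))\le M-\sum_{a\ge1}\Big\lfloor\frac{r_a}{p^a}\Big\rfloor.
\]
\end{lemma}
\begin{proof}
Put $n_{r+1}=1$ and $e_{r+1}=0$. For $0\le i\le r$, let $b_i$ be the least nonnegative residue of $i$ modulo $n_{i+1}$; thus $b_0=b_r=0$. For $1\le i\le r$, set
\[
j_i=1+b_{i-1}-b_i.
\]
Since $n_{i+1}\mid n_i$, we have $1+b_{i-1}\equiv i \bmod n_{i+1}$. Therefore $j_i$ is a multiple of $n_{i+1}$, and $0\le j_i\le n_i$. Consider the top-degree element
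\[
x=\prod_{i=1}^r c_{n_i-j_i}(e_i+e_{i+1},n_i)\in H_S.
\]
There is only one way to extract $\omega$ from this product. The first factor must supply $h_1^{n_1-1}$, and inductively the $i$-th factor must supply $h_i^{n_i-1-b_{i-1}}h_{i+1}^{b_i}$. Using $b_0=b_r=0$, we find that the coefficient of $\omega$ is
\[
\prod_{i=1}^r\frac{n_i!}{j_i!\;b_i!\;(n_i-1-b_{i-1})!}
=\prod_{i=1}^r\frac{n_i}{j_i!}\binom{n_i-1}{b_{i-1}}.
\]
By (\ref{eq:legendre}) and (\ref{eq:binom}), its valuation is $M-\sum_{a\ge1}\sum_i\lfloor j_i/p^a\rfloor$.

Fix $a\ge1$. For $i>r_a$ we have $j_i\le n_i<p^a$, and for $i<r_a$ we have $p^a\mid j_i$. Hence
\[
\sum_i\Big\lfloor\frac{j_i}{p^a}\Big\rfloor
=\Big\lfloor\frac{j_1+\cdots+j_{r_a}}{p^a}\Big\rfloor
=\Big\lfloor\frac{r_a-b_{r_a}}{p^a}\Big\rfloor
=\Big\lfloor\frac{r_a}{p^a}\Big\rfloor.
\]
The last equality holds because $b_{r_a}$ is the residue of $r_a$ modulo $n_{r_a+1}$, which is a divisor of $p^a$.
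\end{proof}

\begin{corollary}\label{cor:flag}
Under the hypothesis of Theorem $\ref{thm:exact}(1)$, the index of $B$ divides $\prod_i n_i/\gcd(i,n_i)$. Equality occurs over a suitable extension of any given field.
\end{corollary}
\begin{proof}
Let $S$ consist of the pairs $(w,n_i)$, where $1\le i\le r$, $w_j=0$ for $j<i$, and $0\le w_j\le n_j$ for $j\ge i$. The hypothesis says precisely that $\alpha$ satisfies $S$. The system $S$ is triangular, so Proposition \ref{prop:lower} and Lemma \ref{lem:chain} give
\[
v_p(\delta(S))=M-\sum_{a\ge1}\lfloor r_a/p^a\rfloor.
\]
The last sum counts the pairs $(a,i)$ such that $p^a$ divides both $i$ and $n_i$. It therefore equals $v_p(\prod_i\gcd(i,n_i))$. We conclude by Lemma \ref{lem:upper} and Proposition \ref{prop:generic}(1).
\end{proof}

For Theorem \ref{thm:exact}(2) we need a lemma on digits. Let $n_0,\dots,n_r$ be powers of $p$, and let $q$ be the largest power of $p$ of the form (\ref{eq:q}). For an integer tuple $j=(j_0,\dots,j_r)$ with $1\le j_i\le n_i$, put
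\[
N(j)=\sum_{i=0}^r(j_i-1),\qquad g(j)=\sum_{i=0}^r v_p(j_i!)-v_p(N(j)!).
\]

\begin{lemma}\label{lem:digits}
The maximum of $g$ is $v_p(q)$.
\end{lemma}
\begin{proof}
By (\ref{eq:legendre}),
\begin{equation}\label{eq:g}
(p-1)g(j)=s_p(N(j))-\sum_i(s_p(j_i)-1).
\end{equation}
Taking $j_i=q_i$ as in (\ref{eq:q}), we get $N(j)=q-1$ and $g(j)=v_p(q)$.

Conversely, among the tuples that maximize $g$, choose one for which $N=N(j)$ is least. Suppose that some $j_i$ is not a power of $p$, and subtract $p^{v_p(j_i)}$ from it. Then $s_p(j_i)$ drops by $1$, while $s_p(N)$ drops by at most $1$. By (\ref{eq:g}), this contradicts the choice of $j$. So every $j_i$ is a power of $p$, and $(p-1)g(j)=s_p(N)$.

Let $Q=\max_i j_i$. Suppose that, for some $p^b<Q$, the digit of $N$ at $p^b$ is less than $p-1$. Replace one entry $j_i=Q$ by $p^b$. The new value $N'=N+p^b-Q$ is smaller than $N$, and
\[
s_p(N')\ge s_p(N+p^b)-1=s_p(N),
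\]
again a contradiction. Therefore $N+1=\kappa Q$ for an integer $\kappa\ge1$. Since $p-1$ divides $N$, we have $\kappa\equiv1\bmod(p-1)$.

Choose $c$ with $p^c\le\kappa<p^{c+1}$. Then $s_p(\kappa-1)$ is a multiple of $p-1$ smaller than $(c+1)(p-1)$. Hence
\[
g(j)=v_p(Q)+\frac{s_p(\kappa-1)}{p-1}\le v_p(p^cQ).
\]
It suffices to show that $p^cQ$ has the form (\ref{eq:q}). This is clear if $\kappa=p^c$.

Otherwise $\lambda=(\kappa-p^c)/(p-1)$ is a positive integer with $p\lambda<\kappa$. The numbers $j_i/p$ with $j_i>1$ are powers of $p$ dividing $Q$, and their sum is at least $(N+1)/p>\lambda Q$. Add them in decreasing order. At each step, both the partial sum and $\lambda Q$ are multiples of the next summand, so some partial sum equals $\lambda Q$. Replacing the corresponding $j_i$ by $j_i/p$ lowers $N+1$ by $(p-1)\lambda Q$, that is, to $p^cQ$.
\end{proof}

\begin{corollary}\label{cor:tensor}
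Under the hypothesis of Theorem $\ref{thm:exact}(2)$, the index of $B$ divides $n_0n_1\cdots n_r/q$. Equality occurs over a suitable extension of any given field.
\end{corollary}
\begin{proof}
Put $\alpha_0=-(\alpha_1+\cdots+\alpha_r)$. We apply the results of the previous section to tuples indexed by $0,\dots,r$. The hypothesis means that $(\alpha_0,\dots,\alpha_r)$ satisfies
\[
S=\{(e_0,n_0),\dots,(e_r,n_r),\ (e_0+\cdots+e_r,1)\}.
\]
For $k,k'\ge1$, the product $c_k(e_i,n_i)c_{k'}(e_i,n_i)$ vanishes if $k+k'\ge n_i$. Otherwise it is a $\Z_{(p)}$-multiple of $c_{k+k'}(e_i,n_i)$, by (\ref{eq:binom}) and the inequality $v_p(k+k')\ge\min(v_p(k),v_p(k'))$. Hence the top-degree part of $H_S\otimes\Z_{(p)}$ is spanned by the elements
\[
(h_0+\cdots+h_r)^{N(j)}\prod_{i=0}^r c_{n_i-j_i}(e_i,n_i)
=\frac{N(j)!}{\prod_i(j_i-1)!}\prod_{i=0}^r\binom{n_i}{j_i}\cdot\omega
\]
with $1\le j_i\le n_i$. By (\ref{eq:binom}), the coefficient has valuation $v_p(n_0\cdots n_r)-g(j)$. Lemma \ref{lem:digits} gives $\delta(S)=n_0\cdots n_r/q$. We conclude by Lemma \ref{lem:upper} and Proposition \ref{prop:generic}(1).
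\end{proof}

\begin{remark}
Let $G$ be the image of $\prod_{i=0}^r\GL(n_i)$ in $\GL(n_0\cdots n_r)$ under the tensor product. It is a central extension of $\prod_i\PGL(n_i)$ by $\mathbb{G}_m$. A tuple of algebras lifts to a $G$-torsor if and only if its tensor product is split. By Hilbert's Theorem 90, the torsor is trivial if and only if all the algebras are split. Thus Corollary \ref{cor:tensor} says that the torsion index of $G$, in the sense of \cite{Gro}, is $n_0\cdots n_r/q$.
\end{remark}

\appendix
\section{Extremal groups and the case $r=p=2$}

\begin{example}\label{ex:extremal}
We show that both bounds in Corollary \ref{cor:general} are attained for all $p$ and $r$. For the upper bound, take $r$ algebras of degree $p$ whose tensor product is a division algebra; they exist by (\ref{eq:disjoint}). The two ends of (\ref{eq:trivial}) are then both equal to $p^r$.

For the lower bound, let $n=p^m\ge pr$. Put $\iota(w)=1$ for $w\in p\Z^r$, and $\iota(w)=n$ otherwise. This is an index function. By Corollary \ref{cor:tau}, it is realized by a group $B\simeq(\Z/p\Z)^r$ with $\pi(B)=n^r$ and $\tau(B)=\delta(S_\iota)$.

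Let $p^c$ be the least power of $p$ with $p^c\ge r$, so that $p^c<pr$. For $N\ge p^c$ we have
\[
v_p(N!)-N\le\frac{N-1}{p-1}-N\le\frac{p^c-1}{p-1}-p^c=v_p((p^c)!)-p^c.
\]
Hence $\gamma_p(r)=v_p(N!)-(N-r)$ for some $N$ with $r\le N<pr$. We can therefore choose integers $1\le b_1<\cdots<b_r\le N$ that include all positive multiples of $p$ up to $N$. Put $b_0=0$. Since $ph_i=c_1(pe_i,1)$, the ring $H_{S_\iota}$ contains
\[
x=\prod_{i=1}^r(ph_i)^{b_i-b_{i-1}-1}\cdot\prod_{i=1}^{r-1}(h_i+h_{i+1})^n\cdot c_{n-b_r}(e_r,n).
\]
This element has top degree. To extract $\omega$, we must take $h_i^{n-b_i}h_{i+1}^{b_i}$ from $(h_i+h_{i+1})^n$. Thus
\[
x=p^{\,b_r-r}\prod_{i=1}^r\binom n{b_i}\cdot\omega.
\]
By (\ref{eq:binom}), the coefficient has valuation
\[
b_r-r+rm-v_p(N!)\le rm-\gamma_p(r).
\]
Together with Corollary \ref{cor:general}, this gives $\tau(B)=p^{-\gamma_p(r)}\pi(B)$.
\end{example}

\begin{proposition}\label{prop:two}
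Let $B\subset\Br(F)$ be a finite $2$-group of rank $2$, and let $\mu_1\le\mu_2\le\mu_3$ be the least indices in the three nontrivial cosets of $2B$. Then $\tau(B)=\mu_1\mu_2/2$ if $\mu_2=\mu_3$, and $\tau(B)=\mu_1\mu_2$ otherwise.
\end{proposition}
\begin{proof}
Two elements generate $B$ if and only if they lie in different nontrivial cosets, so $\pi(B)=\mu_1\mu_2$. Since $\gamma_2(2)=1$, Corollary \ref{cor:general} leaves only the two stated values for $\tau(B)$.

Choose $\alpha_1$ of index $n_1=\mu_2$ and $\alpha_2$ of index $n_2=\mu_1$ in the corresponding cosets, and put $\iota(w)=\ind(\alpha_w)$. As in the proof of Corollary \ref{cor:general}, the system $S_\iota$ is reduced. The third coset consists of the classes $\alpha_w$ with $w_1$ and $w_2$ odd.

Suppose that $\mu_2=\mu_3$. After replacing $\alpha_1$ and $\alpha_2$ by odd multiples, we may assume that $\ind(\alpha_1+\alpha_2)=n_1$. Lemma \ref{lem:chain} gives $v_2(\delta(S_\iota))\le M-1$, and so $\tau(B)=\mu_1\mu_2/2$ by Corollary \ref{cor:tau}.

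Suppose now that $\mu_2<\mu_3$. By Corollary \ref{cor:tau}, it suffices to show that $v_2(t)\ge M$ for every nonzero term (\ref{eq:term}). We use the notation of Lemma \ref{lem:term}.

\smallskip
\noindent\emph{Case 1.} Some $d_f$ exceeds $n_1$. Let $2^a=2n_1$. Then $D_a\ge1$, whereas the right-hand side of (\ref{eq:Da}) is at most $0$. The estimate in the proof of Proposition \ref{prop:lower} thus improves by at least $1$, and we get $v_2(t)\ge M-\gamma_2(2)+1=M$.

\smallskip
\noindent\emph{Case 2.} All $d_f$ are at most $n_1$. For $i=1,2$, let $\Phi_i$ be the set of $f$ for which $w_{fi}$ is odd. These two sets are disjoint because $n_1<\mu_3$. Since $S_\iota$ is reduced, $n_i\mid d_f$ for $f\in\Phi_i$. Put $z_i=\sum_{f\notin\Phi_i}k_{fi}$. Then $z=z_1+z_2$ and $\sum_{f\in\Phi_i}k_f\ge n_i-1-z_i$. For every $a\ge1$ we obtain
\[
D_a\ \ge\sum_{i:\ 2^a\mid n_i}\Big(\sum_{f\in\Phi_i}\Big\lceil\frac{k_f}{2^a}\Big\rceil-\frac{n_i}{2^a}\Big)
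\ \ge\ -\sum_{i=1}^2\Big\lfloor\frac{1+z_i}{2^a}\Big\rfloor.
\]
By Lemma \ref{lem:term} and (\ref{eq:legendre}),
\[
v_2(t)\ge M+\sum_{i=1}^2\big(z_i-v_2((1+z_i)!)\big)\ge M.\qedhere
\]
\end{proof}

\end{document}
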